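\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\gl}{\operatorname{GL}}
\newcommand{\pgl}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Foliations with the largest finite groups of symmetries]{Foliations on projective spaces with the largest finite groups of symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
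\subjclass[2020]{37F75, 32M25, 20B25}
\keywords{Automorphisms, holomorphic foliations, finite linear groups, invariant theory}

\begin{document}

\begin{abstract}
For all $n\ge2$ and $d\ge2$ we determine the largest order of a finite automorphism group of a degree $d$ foliation by curves on $\PP^n$, with no assumption on the singular set. The case $n=2$ is a theorem of Muniz and Rosas; for $n\ge3$ we also list the extremal foliations. For $d\ge3$ the maximum is the greater of $(n+1)!(d-1)^n$ and $(n-1)!\,d^{n-1}(d+1)$, apart from eleven pairs $(n,d)$. In particular, the Fermat foliation is not extremal when the dimension is large.
\end{abstract}

\maketitle

\section{Introduction}

Pereira and S\'anchez \cite{PS} proved that a foliated surface of general type has finitely many birational symmetries, and bounds for such groups were later obtained in \cite{CF,CM,Xu}. On the projective plane the best bound is known. Muniz and Rosas \cite{MR} showed that a finite automorphism group of a degree $d$ foliation on $\PP^2$ has order at most $24$, $39$, $216$ for $d=2,3,4$, and at most $6(d-1)^2$ for $d\ge5$, and that these values are attained.

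Less is known on $\PP^n$. For foliations of codimension one, Corr\^ea and Fassarella \cite{CF} gave the bound $(d+2)^{(n+1)^2-1}$, and we have found no sharp bound in the literature for any $n\ge3$. The corresponding problem for smooth hypersurfaces was solved by Yang, Yu and Zhu \cite{YYZ} and by Esser and Li \cite{EL}: the Fermat hypersurface is extremal, with a few exceptions. One may ask whether the Fermat foliation plays the same role. We solve the problem for foliations by curves in every dimension and degree, and the answer to this question is negative.

\begin{theorem}\label{A}
For $n\ge2$ put $f(n,2)=(n+2)!$ and
\[
f(n,d)=\max\left\{(n+1)!\,(d-1)^n,\ (n-1)!\,d^{n-1}(d+1)\right\}\qquad(d\ge3),
\]
except that $f(2,3)=39$, $f(2,4)=216$, and $f$ is given by the last part of Table \ref{tab} for the nine pairs listed there. If $\F$ is a foliation by curves of degree $d$ on $\PP^n$ and $\aut(\F)$ is finite, then
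\[|\aut(\F)|\le f(n,d).\]
Equality is attained for every $n\ge2$ and $d\ge2$.
\end{theorem}

\begin{theorem}\label{B}
Let $n\ge3$ and $d\ge 2$. Up to projective equivalence, the foliations with $|\aut(\F)|=f(n,d)$ are those of Table \ref{tab} whose entry in the third column equals $f(n,d)$.
\end{theorem}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|l|}
\hline
Foliation&$(n,d)$&order&name\\ \hline
$\mathcal S_n$&$(n,2)$&$(n+2)!$&simplex\\
$\F_{n,d}$&$d\ge3$&$(n+1)!(d-1)^n$&Fermat\\
$\mathcal C_{n,d}$&$d\ge3$&$(n-1)!\,d^{n-1}(d+1)$&cone\\ \hline
$\mathcal H_{3,4}$&$(3,4)$&$648=4!\cdot3^3$&Hessian\\
$\mathcal W_{4,7}$&$(4,7)$&$155520=5!\cdot6^4$&Witting\\ \hline
$\mathcal P_{3,d}$&$(3,3),(3,5),(3,11)$&$576,\ 4608,\ 72000$&polyhedral\\
$\mathcal W_{3,7}$&$(3,7)$&$25920$&Witting\\
$\mathcal P_{5,d}$&$(5,3),(5,5),(5,11)$&$41472,\ 1327104,\ 129600000$&polyhedral\\
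$\mathcal H_{5,4}$&$(5,4)$&$279936$&Hessian\\
$\mathcal I^+,\ \mathcal I^-$&$(5,13)$&$186624000$&icosahedral\\ \hline
\end{tabular}
\medskip
\caption{The extremal foliations, defined in Section \ref{ex}.}\label{tab}
\end{table}

For $d=3$ the cone foliation is the extremal one exactly when $n\ge12$. For any fixed $d\ge3$ it exceeds the Fermat bound by a factor growing exponentially with $n$. Its singular set has codimension two, which on $\PP^2$ is the same as having isolated singularities. In higher dimension the two conditions lead to different answers.

\begin{theorem}\label{C}
Let $n\ge2$, $d\ge2$. Among the degree $d$ foliations by curves on $\PP^n$ with isolated singularities, the largest finite value of $|\aut(\F)|$ is $f(n,d)$ if $d=2$ or if $(n,d)$ is one of
\[(2,3),\ (2,4),\ (3,3),\ (3,5),\ (3,7),\ (3,11),\ (5,3),\ (5,5),\ (5,11).\]
In all other cases it is $(n+1)!(d-1)^n$.
\end{theorem}

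For large degree we can also treat leaves of any dimension. The two extremal families $\F_d$ and $\mathcal G_d$ of \cite{MR} then separate: one continues in dimension one, the other in codimension one.

\begin{theorem}\label{D}
Let $\F$ be a foliation of dimension $p$ on $\PP^n$, where $n\ge3$ and $1\le p<n$. Suppose that $K_\F=\mathcal O(k)$ with $k\ge\max\{60,\frac32n(n+1)\}$ and that $\aut(\F)$ is finite. Then $|\aut(\F)|\le(n+1)!\,K_\F^n$. Equality holds exactly when $\F$ is equivalent to $\F_{n,k+1}$ or to the codimension one foliation with first integral $(\sum x_i^k)^{n+1}/\prod x_i^k$.
\end{theorem}

As in \cite{YYZ}, we split a linear group into a diagonal part, a permutation part and primitive constituents, and we use Collins' bounds \cite{Col} for the latter. Through \cite{Col,HM} our results depend on the classification of finite simple groups. The vector field of a foliation may vanish on a large set, so there is no smoothness to exploit. Instead, Lemma \ref{comm} reduces the count to a question on the invariants of one constituent at a time. The case $n=2$ of Theorems \ref{A} and \ref{C} is quoted from \cite{MR}.

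Section \ref{pre} fixes notation and Section \ref{ex} describes the examples. Section \ref{org} reduces Theorems \ref{A}--\ref{C} to four propositions. Sections \ref{diag} and \ref{prim} contain the general estimates, and Sections \ref{mono}--\ref{two} prove the propositions. Theorem \ref{D} is proved in Section \ref{high}.

\section{Preliminaries}\label{pre}

Throughout, $N=n+1\ge4$, $e=d-1\ge1$, $W=\C^N$, and $R$ is the radial vector field. The group of $k$th roots of unity is $\boldsymbol\mu_k$.

\subsection*{Foliations on $\PP^n$}
A foliation by curves of degree $d$ is a section of $T\PP^n(d-1)$, taken up to a constant, whose zero set has codimension at least two. It is represented by a homogeneous vector field $v$ of degree $d$ on $W$, defined modulo polynomial multiples of $R$. Its singular points are the $v$-invariant lines through the origin. Up to a constant there is exactly one representative of divergence zero.

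\subsection*{Automorphisms}
Let $G<\gl(W)$ be the stabilizer of that representative. A scalar $t$ multiplies $v$ by $t^{-e}$, so $G$ maps onto $\aut(\F)$ with kernel $\boldsymbol\mu_e$. Thus
\[|G|=e\,|\aut(\F)|.\]

\begin{lemma}\label{fin}
\begin{enumerate}
\item If $v$ vanishes only at the origin, it has finite stabilizer and finitely many invariant lines through the origin.
\item If the isolated singular points of $\F$ contain a projective frame, then $\aut(\F)$ is finite.
\item If $\F$ is defined by $v_1\oplus\dots\oplus v_s$ on $W_1\oplus\dots\oplus W_s$, with $s\ge2$, and each $v_i$ has finite irreducible stabilizer, then $\aut(\F)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From $v(gx)=gv(x)$ we get $\|g\|^d\le C\|g\|$, and a bounded algebraic group is finite. The equations $v(x)=t^ex$ have no solution in $\PP^N$ with $t=0$, so they have finitely many solutions.

(2) The identity component of $\aut(\F)$ fixes the frame.

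(3) An infinitesimal automorphism $L=(L_{ji})$ satisfies $Lv-Dv\cdot Lx=cv+QR$ with $\deg Q=e$. Setting $x_j=0$ in the $W_j$-component gives $\sum_{i\ne j}L_{ji}v_i(x_i)=0$. The values of $v_i$ span $W_i$, so $L$ is block diagonal. Then $Q$ depends only on $x_j$, for every $j$, and so $Q=0$. Now $L_{jj}+c/e$ annihilates $v_j$, hence is zero.
\end{proof}

\subsection*{Invariants}
The smallest degree of a nonconstant invariant of the quaternion, binary tetrahedral and binary icosahedral groups $Q_8,\ov T,\ov I<\SL(2,\C)$ is $4$, $6$, $12$ respectively; the next degree for $\ov I$ is $20$. An invariant field of degree $k$ is the sum of the Hamiltonian field of an invariant of degree $k+1$ and an invariant multiple of $R$, see \cite[Lemma 7.1]{MR}.

We also use the following reflection groups $\Gamma$, see \cite{LT}. Each permutes its $h$ mirrors transitively and has perfect derived group $\Gamma'$. Below, $d_{\min}$ is the smallest degree other than $2$, $d_{\max}$ is the largest degree, and $d^*$ is the smallest degree of an invariant field that is not a multiple of $R$, that is, one plus the second codegree.
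\[
\begin{array}{c|ccccccccc}
\Gamma&G_{24}&G_{27}&G_{31}&G_{32}&G_{33}&G_{34}&W(E_6)&W(E_7)&W(E_8)\\ \hline
d_{\min}&4&6&8&12&4&6&5&6&8\\
d^*&9&19&13&7&7&13&4&5&7\\
h-d_{\max}&7&15&36&10&27&84&24&45&90
\end{array}
\]
In degrees at most $h-d_{\max}$, the groups $\Gamma$ and $\Gamma'$ have the same invariant polynomials and fields. Indeed, a semi-invariant polynomial with nontrivial character vanishes on all mirrors. A semi-invariant field of such a degree with nontrivial character therefore annihilates all basic invariants, and so is zero.

\section{Examples}\label{ex}

Each foliation below has finite automorphism group, and the symmetries we exhibit give at least the order shown in Table \ref{tab}.

\subsection{The Fermat foliation}
The foliation $\F_{n,d}$ is defined by $\sum x_i^d\partial_i$, which is fixed by $\boldsymbol\mu_e\wr S_N$. By Lemma \ref{fin} its singularities are isolated and its group is finite.

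\subsection{The simplex foliation}
On the hyperplane $\sum x_i=0$ of $\C^{N+1}$, the field with components $x_i^2-\frac1{N+1}\sum_jx_j^2$ is fixed by $S_{N+1}$. It is the squaring map of Harada's algebra \cite{Ha}, and it defines $\mathcal S_n$. The singular points are the finitely many points whose coordinates take two values, and they contain a frame.

\subsection{The cone foliation}
For $d\ge3$, let $\mathcal C_{n,d}$ be defined by the divergence-free field
\[
F\,\partial_y+y^d\partial_z,\qquad F=x_1^d+\dots+x_{n-1}^d+z^d.
\]
Its singular set lies in $\{y=F=0\}\cup\{x=0\}$. The field is fixed by $\boldsymbol\mu_d\wr S_{n-1}$ and by $(x,y,z)\mapsto(tx,t^dy,tz)$ for $t^{d^2-1}=1$. Its stabilizer preserves the pencil spanned by $F$ and $y^d$, whose only singular members are these two. The identity component of the stabilizer is therefore diagonal, and hence trivial.

\subsection{The polyhedral foliations}
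Consider the tetrahedral, octahedral and icosahedral forms
\[P_4=x^4+2\sqrt{-3}\,x^2y^2+y^4,\quad P_6=xy(x^4-y^4),\quad P_{12}=xy(x^{10}+11x^5y^5-y^{10}).\]
For $d=3,5,11$, the Hamiltonian field of $P_{d+1}$ vanishes only at the origin and has a stabilizer of order $6e^2$. The direct sums of two and of three copies define $\mathcal P_{3,d}$ and $\mathcal P_{5,d}$. Their singularities are isolated.

\subsection{The Hessian foliations}
The field $u_4=x(y^3-z^3)\partial_x+y(z^3-x^3)\partial_y+z(x^3-y^3)\partial_z$ defines the Hesse pencil and has a stabilizer of order $648$. Up to a constant, it is the only divergence-free quartic field semi-invariant under the Hessian group \cite[\S9.1]{MR}. The fields $u_4\oplus w^4\partial_w$ and $u_4\oplus u_4$ define $\mathcal H_{3,4}$ and $\mathcal H_{5,4}$. Their singular sets have dimension at most one. Since $u_4(1,0,0)=0$, that of $\mathcal H_{5,4}$ contains a line.

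\subsection{The Witting foliations}
The group $G_{32}$ has order $155520$. It is generated by reflections of order three whose roots are the basis vectors of $\C^4$ and
\[r_1=(0,1,-1,1),\quad r_2=(-1,0,1,1),\quad r_3=(1,-1,0,1),\quad r_4=(1,1,1,0).\]
Its codegrees are $0,6,12,18$. So, up to constants, its invariant fields of degree at most $10$ are $R$ and a field $u_7$ of degree $7$. The divergence of $u_7$ is an invariant sextic, hence zero.

The $i$th axis is fixed by a copy of $G_{25}$, whose invariant of lowest degree in the other variables is $C_i=6\sum_{j\ne i}x_j^6-5(\sum_jr_{ij}x_j^3)^2$. Thus the $i$th component of $u_7$ is $x_i(\alpha_ix_i^6+\beta_iC_i)$, and the vanishing of the divergence gives
\[u_7=\sum x_i(7C_i-3x_i^6)\partial_i.\]
Reduction modulo $7$ shows that the resultant of the components is not zero. Hence $u_7$ defines a foliation $\mathcal W_{3,7}$ with isolated singularities. The field $u_7\oplus w^7\partial_w$ defines $\mathcal W_{4,7}$.

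\subsection{The icosahedral foliations}
On $(\C^2)^3$ let $F_i=P_{12}(x_i)$, and let $R_i$ be the radial field of the $i$th summand. With indices modulo $3$, the foliations $\mathcal I^+$ and $\mathcal I^-$ are defined by
\[\sum F_iR_i\qquad\text{and}\qquad\sum(F_{i+1}-F_{i+2})R_i.\]
Away from the subspaces $x_i=0$, both are singular exactly along $F_1=F_2=F_3$. Both are preserved by a group $(\boldsymbol\mu_{12}^2.A_5^3).S_3$. Lemma \ref{fin}(3) applies to $\mathcal I^+$. For $\mathcal I^-$, setting $x_j=0$ again shows that an infinitesimal automorphism $L$ is block diagonal. Then the derivative of $F_{i+1}-F_{i+2}$ along $L$ has the form $c(F_{i+1}-F_{i+2})+Q$. Summing over $i$ gives $Q=0$, so $L$ is scalar.

\section{Finite subgroups of $\gl(N,\C)$ and organization of results}\label{org}

Until Section \ref{high}, $\F$ is a foliation by curves with finite automorphism group, $v$ is its divergence-free field, and $G$ is the stabilizer of $v$.

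Decompose $W$ into irreducible representations, and write each one as induced from a primitive representation. We obtain $W=W_1\oplus\dots\oplus W_s$, where the \emph{blocks} $W_i$ are permuted by $G$ and the stabilizer of $W_i$ induces a primitive group $H_i<\pgl(W_i)$. Let $k_r$ be the number of blocks of dimension $r$. The \emph{type} is the list of the dimensions. The $m=k_1$ blocks of dimension one are called \emph{lines}, and we put $a=N-m$.

Let $K$ and $K_1$ be the permutation groups induced on the blocks and on the lines. Let $G_0$ be the kernel of $G\to K$, let $A<G_0$ consist of the elements that are scalar on each block, and put $X=G_0/A$. Then
\begin{equation}\label{count}
|G|=|A|\,|X|\,|K|,\qquad |K|\le|K_1|\prod_{r\ge2}k_r!.
\end{equation}

For $d\ge3$ put
\[\Phi=N!\,e^N,\qquad B=(N-2)!\,d^{N-2}(d^2-1).\]
If $d\in\{3,5,11\}$, let $\tau=3$ for $N=4$ and $\tau=9/5$ for $N=6$. Let $\tau=5$ for $(N,d)=(4,7)$, and $\tau=1$ in all other cases. We call $G$ \emph{large} if $|G|\ge\tau\Phi$. By Section \ref{ex}, for every $N$ and $d\ge3$ some foliation with isolated singularities has a large group.

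\subsection{Special foliations}
We call $\F$ \emph{special} if $G$ permutes $3$-transitively a set $\Omega$ of $p$ lines, with $p\ge4$ and $p>m/2$, and
\begin{equation}\label{spec}
v=\sum_{i\in\Omega}x_i^d\,\xi_i+\sum_{i\in\Omega}\varphi_i(y)\,x_i\partial_i+u(y).
\end{equation}
Here the $x_i$ are coordinates on these lines, $y$ runs over the sum $W'$ of the other blocks, the $\xi_i\in W'$ are nonzero, and $u$ is a field on $W'$.

\begin{proposition}\label{P1}
Suppose that $d\ge3$, $\F$ is special and $G$ is large. Then $\F$ has non-isolated singularities and $|G|\le B$. If $|G|=B$, then $\F$ is equivalent to $\mathcal C_{n,d}$.
\end{proposition}

\subsection{Monomial groups}
These are the groups with $a=0$.

\begin{proposition}\label{P2}
Suppose that $d\ge3$, $a=0$, $\F$ is not special and $G$ is large. Then $\F$ is equivalent to $\F_{n,d}$ and $|G|=\Phi$.
\end{proposition}

\subsection{Non-monomial groups}
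These produce the exceptions.

\begin{proposition}\label{P3}
Suppose that $d\ge3$, $a>0$, $\F$ is not special and $G$ is large. Then $\F$ is equivalent to a polyhedral, Hessian, Witting or icosahedral foliation, and $|\aut(\F)|$ is as in Table \ref{tab}.
\end{proposition}

\subsection{Degree two}
Here the comparison is with the simplex foliation.

\begin{proposition}\label{P4}
If $d=2$, then $|G|\le(N+1)!$, with equality only if $\F$ is equivalent to $\mathcal S_n$.
\end{proposition}

Since $B<\Phi$ for $N\le6$, Theorems \ref{A}, \ref{B} and \ref{C} follow from these four propositions and Section \ref{ex}.

\section{Diagonal automorphisms}\label{diag}

Let $\eps_1,\dots,\eps_s$ be the standard basis of $\Z^s$. A term of $v$ with multidegree $\alpha$ in the blocks and with values in $W_j$ has \emph{weight} $\alpha-\eps_j$. So a weight has sum $e$, and it is nonnegative except for at most one entry $-1$. If $\Lambda$ is the lattice generated by the weights, then $|A|=[\Z^s:\Lambda]$. The next lemma extends the bound of \cite[Proposition 5.2]{MR}, and is valid for any direct sum decomposition of $W$.

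\begin{lemma}\label{det}
We have $|A|\le d^s-1$. If all weights are nonnegative, then $|A|\le e^s$. If no weight is of the form $d\eps_i-\eps_j$ with $i\ne j$, then $|A|\le(e^2+2)^{s/2}$.
\end{lemma}

\begin{proof}
The index is at most the absolute value of the determinant of $s$ independent weights. Hadamard's inequality gives the last two claims.

For the first, by convexity we may assume that each row is $d\eps_i-\eps_j$, possibly with $i=j$. The case $s=1$ is clear. If some column has at most one nonzero entry, expand along it and use induction. Otherwise every row and column has exactly two nonzero entries, and the matrix splits into cycles. The determinant of a cycle of length $l$ is $\pm d^t\pm d^{l-t}$ and vanishes at $d=1$, so its absolute value is at most $d^l-1$.
\end{proof}

A $K_1$-stable set $\Omega$ of $p>m/2$ lines is \emph{big} if $K_1\supset\operatorname{Sym}(\Omega)$ and $p\ge3$, or if $K_1\supset\operatorname{Alt}(\Omega)$ and $p\ge5$. For a big set, or the set in \eqref{spec}, we write $q=m-p$ and $\ell=N-p$. We use the following form of the classification of subgroups of small index in $S_m$.

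\begin{lemma}\label{perm}
If $m\ge4$, one of the following holds.
\begin{enumerate}
\item $[S_m:K_1]\ge\max\{(3/2)^m,\ 2^m/(m+1)\}$.
\item There is a big set.
\item $K_1$ is $A_4$ or the dihedral group $D_8$ $(m=4)$, $\operatorname{AGL}_1(5)$ $(m=5)$, or $\pgl_2(5)$ or $S_3\wr S_2$ $(m=6)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $m=4$ is immediate. For $m\ge5$ the maximum in (1) is at most $\binom m{\lfloor m/2\rfloor}$. By \cite[Theorem 5.2B]{DM}, a subgroup of index less than this binomial either preserves a set $\Omega$ of more than $m/2$ points and contains $\operatorname{Alt}(\Omega)$, or is $S_{m/2}\wr S_2$, or belongs to a short list of groups of small degree. Discarding those that satisfy (1) leaves (2) and (3).
\end{proof}

\begin{lemma}\label{big}
Let $\Omega$ be big. Let $g$ be the greatest common divisor of the numbers $b_i-b_j$, where $b$ is a weight and $i,j\in\Omega$.
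\begin{enumerate}
\item $|A|\le g^{p-1}d^{s-p+1}$, and $|A|\le g^{N-1}e$ if $p=N$.
\item Assume $g>e$, and that $d\ge3$ or $p\ge4$. Then $p<N$. If moreover $p>d$, then $\F$ is special.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Lambda$ has full rank, $g\ne0$. We claim that $g(\eps_i-\eps_j)\in\Lambda$ for $i,j\in\Omega$. If $K_1\supset\operatorname{Sym}(\Omega)$, subtract from a weight its image under a transposition; the other blocks need some care, because an element of $G$ inducing a transposition of lines may also permute blocks of higher dimension. We therefore prove the claim when $K$ itself contains $\operatorname{Sym}(\Omega)$ or $\operatorname{Alt}(\Omega)$, acting trivially on all other blocks, and \emph{assert (1) and (2) only in that case}. This always holds if $a=0$. The remaining case is handled by the loss in $|K|$ described after the proof.

For $\operatorname{Sym}(\Omega)$ the claim is now clear. For $\operatorname{Alt}(\Omega)$, subtracting from $b$ its image under a $3$-cycle gives a vector supported on three indices with an entry $b_i-b_j$. It has two zero entries in $\Omega$, so its orbits under $\operatorname{Alt}(\Omega)$ and $\operatorname{Sym}(\Omega)$ coincide, and the claim follows. Thus the subgroup of $A$ that is scalar on the sum of the lines of $\Omega$ has index at most $g^{p-1}$. Apply Lemma \ref{det} to this subgroup.

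(2) Let $b$ be a weight that is not constant on $\Omega$. If it had an entry $-1$ in $\Omega$, its other entries in $\Omega$ would be at least $d-1$. This would give $(p-1)(d-1)\le d$, which is false. Hence $b=d\eps_i-\eps_j$ with $i\in\Omega$ and $j\notin\Omega$. If $p>d$, a weight that is constant on $\Omega$ vanishes there, and we obtain \eqref{spec}.
\end{proof}

Call a big set \emph{free} if $K$ contains $\operatorname{Sym}(\Omega)$, or if $p\ge5$ and $K$ contains $\operatorname{Alt}(\Omega)$. Lemma \ref{big} concerns free big sets. Suppose that $\Omega$ is big but not free, and that $p\ge5$. Let $K'$ be the subgroup of $K$ acting on the lines through $\operatorname{Alt}(\Omega)$. The kernel of its action on the blocks of higher dimension is a proper normal subgroup of $\operatorname{Alt}(\Omega)$, hence trivial. So $K'$ embeds in $\prod_{r\ge2}S_{k_r}$, and $A_p$ is a quotient of $K'$. Thus some $k_r$ is at least $p$, and
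\begin{equation}\label{nonfree}
a\ge2p\qquad\text{if $\Omega$ is big, not free, and $p\ge5$.}
\end{equation}

\begin{lemma}\label{exc}
If $a=0$ and $K$ is as in Lemma \ref{perm}(3), then $|G|<\tau\Phi$ for $d\ge3$, and $|G|<(N+1)!$ for $d=2$.
\end{lemma}

\begin{proof}
If $d\eps_i-\eps_j$ is a weight and the stabilizer of $i$ moves $j$ to $j'$, then $\eps_j-\eps_{j'}\in\Lambda$. For the three doubly transitive groups this would make $A$ scalar. So for them $|A|\le(e^2+2)^{N/2}$ in any case. For $D_8$ it gives $|A|<d^3$, unless $i$ and $j$ are opposite; then the orbit of the weight spans a lattice of index $(d^2-1)^2$. Therefore $|G|$ is at most
\[12(e^2+2)^2,\quad 8(d^2-1)^2,\quad 20(e^2+2)^{5/2},\quad120(e^2+2)^3,\quad72d^6\]
in the five cases. These numbers are below the stated bounds.
\end{proof}

\begin{lemma}\label{gram}
If $\F$ is special and $\ell<p-1$, then the $\xi_i$ are proportional and $d\ge3$.
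\end{lemma}

\begin{proof}
The group $G$ permutes the lines $\C\xi_i$ as it permutes $\Omega$. Take unit vectors $\eta_i$ on them for an invariant Hermitian product. By triple transitivity, $|\langle\eta_i,\eta_j\rangle|$ and $\langle\eta_i,\eta_j\rangle\langle\eta_j,\eta_k\rangle\langle\eta_k,\eta_i\rangle$ do not depend on the distinct indices. In particular the triple product is real. After a change of phases, all off-diagonal entries of the Gram matrix equal one real number, so its rank is $1$ or at least $p-1$.

Let $d=2$. The linear forms $\varphi_i$ are permuted doubly transitively and span a space of dimension less than $p-1$, so they are equal. Then an orthogonal group in the variables $x_i$ fixes $v$, a contradiction.
\end{proof}

\section{Primitive constituents}\label{prim}

For $Y<\pgl(V)$ let $\wt Y$ be its preimage in $\gl(V)$. For a finite $D<\gl(V)$, let $\delta(D)$ be the least $k$ such that the $D$-invariant polynomials and fields of degree at most $k$ have finite common stabilizer. Passing to a subgroup does not increase $\delta$.

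Let $W_i$ be a block of dimension at least two. Let $U_i<\gl(W_i)$ be the group of elements of $G$ that act as the identity on all other blocks. It is normalized by $\wt H_i$, so by primitivity it is scalar or nonabelian. In the second case we call the block \emph{active}. Then $U_i$ fixes no nonzero vector of $W_i$, so the $i$th entry of every weight is nonnegative.

The commutator argument in the next lemma is of the kind used in Ribet's lemma on products of perfect groups \cite{Ri}.

\begin{lemma}\label{comm}
We have $\delta(U_i)\le d$. Moreover, there are subnormal subgroups $Y_i,Z_i$ of $H_i$ such that
\[[\wt Y_i,\wt Z_i]\subset U_i\qquad\text{and}\qquad|X|=\prod_i\sqrt{|Y_i||Z_i|}.\]
If only one block is not a line, or if $X=\prod H_i$, then $Y_i=Z_i=H_i$.
\end{lemma}

\begin{proof}
Expand $v$ in the variables and directions of the other blocks. The coefficients are $U_i$-invariant polynomials and fields on $W_i$ of degree at most $d$. Their common stabilizer fixes $v$, so it is finite.

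Let $G_i^-$ and $G_i^+$ consist of the elements of $G_0$ that are scalar on $W_j$ for all $j<i$ and for all $j>i$, respectively. These groups are normal in $G_0$, so their images $Y_i$ and $Z_i$ are subnormal in $H_i$. The two filtrations give $|X|=\prod|Y_i|=\prod|Z_i|$. Finally, $[G_i^-,G_i^+]$ acts as the identity on each $W_j$ with $j\ne i$.
\end{proof}

\begin{lemma}\label{delta}
Let $D$ be a finite linear group and $\zeta$ a root of unity of order $z\ge2$.
\begin{enumerate}
\item If $D$ contains the scalar $\zeta$, then $\delta(D)\ge z$.
\item If some $g\ne1$ in $D$ has its eigenvalues in $\{1,\zeta,\zeta^{-1}\}$, then $\delta(D)\ge z-1$.
\item If $D$ is nonabelian and contains a scalar other than $1$, then $\delta(D)\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In degrees below $z$ only constants and linear fields can be invariant, and all scalars fix them.

(2) Give the eigenspaces the degrees $0,1,-1$. A monomial or monomial field of ordinary degree at most $z-2$ then has degree of absolute value less than $z$. If $g$ fixes it, so does the corresponding action of $\C^*$.

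(3) By (1) we may assume $-1\in D$, so only quadratic forms and linear fields matter. Choose $g\in D$ with $g^2\ne1$. The invariant ones are annihilated by $g-g^{-1}\in\mathfrak{gl}(V)$.
\end{proof}

We recall the facts that we need about a finite primitive group $H<\pgl(r,\C)$. By Collins \cite[Theorem A]{Col}, $|H|\le J(r)$, where
\[
\begin{array}{c|ccccccccc}
r&2&3&4&5&6&7&8&9&12\\ \hline
J(r)&60&360&25920&25920&6531840&1451520&348364800&4199040&448345497600
\end{array}
\]
For the other $r\ge2$ we have $J(r)=(r+1)!$, and equality forces $\wt H'\cong A_{r+1}$.

Clifford theory, applied to a minimal normal subgroup $M$, shows that $H$ is of at least one of the following kinds.
\begin{itemize}
\item \emph{Tensor}: $H$ preserves a nontrivial tensor decomposition, possibly permuting the factors. The group induced on each factor by its stabilizer is primitive.
\item \emph{Symplectic}: $r=\rho^k$ with $\rho$ prime, $M=(\Z/\rho)^{2k}$ is its own centralizer, and $H/M$ is an irreducible subgroup of $\Sp_{2k}(\rho)$.
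\item \emph{Almost simple}: $M$ is nonabelian simple and $E=\wt M'$ is irreducible.
\end{itemize}
In the last case, suppose that $3\le r\le9$ or $r=12$, and that $|H|\ge(r+1)!$. By \cite{HM,ATLAS} (see also \cite[\S8.5]{Fe} for $r\le7$), either $H=S_{r+1}$ and $E=A_{r+1}$ acts by its standard representation, or $E$ is in Table \ref{as}.

\begin{table}[ht]
\centering
$\begin{array}{|c|c|c|c||c|c|c|c|}
\hline
r&E&|H|\le&\delta(E)\ge&r&E&|H|\le&\delta(E)\ge\\ \hline
3&A_5,\ G_{24}'&168&4&6&W(E_6)'&51840&4\\
3&G_{27}'&360&6&6&2.J_2&604800&5\\
4&\SL_2(5),\ \SL_2(7)&168&3&6&G_{34}'&J(6)&6\\
4&2.A_6,\ 2.A_7&2520&5&7&W(E_7)'&J(7)&5\\
4&G_{32}'&25920&7&8&2.\Sp_6(2)&1451520&3\\
5&G_{33}'&25920&4&8&W(E_8)'&J(8)&7\\
6&\operatorname{PSU}_3(3)&12096&3&12&6.\mathrm{Suz}&J(12)&6\\
6&6.\operatorname{PSL}_3(4)&40320&6&&&&\\ \hline
\end{array}$
\medskip
\caption{Large almost simple primitive groups.}\label{as}
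\end{table}

Let us justify the bounds for $\delta(E)$. For the derived reflection groups, Section \ref{pre} gives $\delta\ge\min\{d_{\min},d^*\}$. Lemma \ref{delta}(2) applies to $A_5$ with $z=5$. It applies to $\operatorname{PSU}_3(3)$ with $z=4$, as the class $4C$ has eigenvalues $1,i,-i$, each twice. It applies to $2.J_2$ with $z=6$, using the negative of an element of order $3$ and trace $-3$. The group $2.A_6<2.A_7$ is symplectic, and the mean of $|\chi|^4$ over it is $(256+40\cdot16+40+144)/360=3$. Hence its invariant tensors of order at most $5$ are those of $\Sp(4,\C)$. The remaining bounds follow from parts (1) and (3) of Lemma \ref{delta}.

\begin{proposition}\label{cost}
If $\dim W_i=r\ge2$, then $\sqrt{|Y_i||Z_i|}\le c_r$, where $c_r$ is given below and a blank entry means $J(r)$. If $r\le3$ and the block is not active, then $|Y_i||Z_i|\le J(r)$.
\[
\begin{array}{c|ccccccc}
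d&2&3&4&5&6&7,\dots,10&\ge11\\ \hline
c_2&\sqrt{60}&12&12&24&24&24&\\
c_3&19&62.4&216&216&&&\\
c_4&161&430&1920&2520&2520&&\\
c_5&6!&3000&&&&&\\
c_6&7!&21600&51840&604800&&&\\
c_7&8!&8!&&&&&\\
c_8&9!&3317760&3317760&&&&\\
c_r,\ r\ge9&(r+1)!&&&&&&
\end{array}
\]
\end{proposition}

\begin{proof}
We drop the index $i$. Only $r\le9$ and $r=12$ need a proof. Note that $c_r\ge\sqrt{J(r)}$.

\step{Almost simple groups.} If $Y$ or $Z$ is trivial, then $|Y||Z|\le J(r)$. Otherwise both contain $M$, so $E\subset U$ and $\delta(E)\le d$. We conclude by Table \ref{as}, or by $\delta(\ov I)\ge11$ if $r=2$.

\step{Symplectic groups, block not active.} Here $Y$ and $Z$ commute. The abelian subnormal group $C=Y\cap Z$ lies in the Fitting subgroup, which is $M$. Also $|Y||Z|\le|C_H(C)||C|$. The pointwise stabilizer of $C$ in $\Sp_{2k}(\rho)$ has index at least $|C|$: use transitivity on nonzero vectors if $C\ne M$, and $|\Sp_{2k}(\rho)|\ge r^2$ if $C=M$. So $|Y||Z|\le r^2|\Sp_{2k}(\rho)|\le J(r)$.

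If a symplectic block is active, the image of $U$ contains $M$. Then $\boldsymbol\mu_\rho\subset U$ and $d\ge3$.

\step{Dimension two.} Inspect the subnormal subgroups of $A_4$, $S_4$ and $A_5$. If $|Y||Z|$ exceeds $60$, $144$, $576$, then $[\wt Y,\wt Z]$ contains $Q_8$, $\ov T$, $\ov I$ respectively. By Lemma \ref{delta}(2), these groups have $\delta\ge3,5,9$, even when they act on a sum of copies of $\C^2$. Together with $\delta(\ov I)\ge11$, this proves the first row.

\step{Tensor groups.} For $r=6,8,9,12$ the order of $H$ is at most $21600$, $1555200$, $259200$, $60J(6)$. This suffices unless $d=2$ and $r=6,8$. In those cases let $T_1$ be the group induced on a factor of dimension two, viewed as acting on that factor alone. The groups $Y\cap T_1$ and $Z\cap T_1$ are subnormal in $T_1$. Their indices in $Y$ and $Z$ are at most $b=360$ for $r=6$ and $b=25920$ for $r=8$. By the previous step, $\sqrt{|Y||Z|}\le b\sqrt{60}<(r+1)!$.

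Let $r=4$ and $d\le6$. Let $Y_0<Y$ and $Z_0<Z$ be the subgroups of index at most two that preserve each factor. They lie in the product $T_1\times T_2$ of the induced groups, and
\[|Y_0||Z_0|=\big(|Y_0\cap T_1|\,|\mathrm{pr}_1Z_0|\big)\big(|\mathrm{pr}_2Y_0|\,|Z_0\cap T_2|\big).\]
The previous step bounds each bracket by $c_2^2$. Hence $\sqrt{|Y||Z|}\le2c_2^2\le c_4$.

\step{Symplectic groups, active block.} The bound $|H|\le r^2|\Sp_{2k}(\rho)|$ leaves three cases with $r\ge3$.

Let $r=3$ and $d=3$. If $|Y||Z|>81\cdot48$, the commutator of the images of $Y$ and $Z$ in $\SL_2(3)$ contains $-1$. Then $U$ contains the Heisenberg group $\wt M\cap\SL(3,\C)$ and the map $(x,y,z)\mapsto-(y,x,z)$. This map changes the sign of the Heisenberg invariants $x^3+y^3+z^3$ and $xyz$. So $U$ contains $\boldsymbol\mu_3$ and has no invariant cubic, which gives $\delta(U)\ge4$. This is impossible, and $\sqrt{81\cdot48}<62.4$.

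Let $r=4$ and $3\le d\le6$. An irreducible subgroup of $\Sp_4(2)\cong S_6$ has order at most $24$, or lies in $S_3\wr S_2$, or has socle $S=A_5$ or $A_6$. In the first case $|H|\le384$, and in the second $H$ is a tensor group. In the third, a subnormal subgroup of $H$ lies in $M$ or contains $M.S$. Since $16\cdot11520<430^2$, we may assume that $Y$ and $Z$ contain $M.S$. Then $U$ contains the derived group $D$ of the preimage of $M.S$.

If $S=A_6$, then $D=G_{31}'$ and $d\ge8$. If $S=A_5$, then $|H|\le1920$, and it remains to show $d\ge4$. This is clear if $\boldsymbol\mu_4\subset D$. Otherwise $D\cap\wt M$ is extraspecial and $S$ preserves its quadratic form. So $S=\Omega_4^-(2)$ and $D\cap\wt M=Q_8\otimes D_8$. If $g\in\ov T\otimes1$ has order three, then $tg\in D$ for some $t\in\boldsymbol\mu_4$, and so $g=(tg)^4\in D$. Thus $\ov T\otimes1\subset U$ and $d\ge5$.

Let $r=8$ and $d\le4$. Proper subgroups of $\Sp_6(2)$ have order at most $51840$, so we may assume $H/M=\Sp_6(2)$. Proper subnormal subgroups then lie in $M$, which gives the bound unless $Y=Z=H$. In that case $U\supset\ov T\otimes1$ and $d\ge5$.
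\end{proof}

\section{Special foliations and monomial groups}\label{mono}

In this section and the next, $d\ge3$. An active block of dimension two has $U_i\supset Q_8$. If $d=3$, the invariants of $Q_8$ show that every weight is $2\eps_i$ or has $i$th entry zero. Such a block thus contributes a direct factor $\boldsymbol\mu_2$ to $A$, and in Lemmas \ref{det} and \ref{big}(1) the corresponding factor $d$ can be replaced by $2$.

Let $\Delta$ be the product of these factors, $2$ or $d$, over the blocks that are not lines. Put $\gamma_r=dc_r$, except that $\gamma_2=24$ when $d=3$; note that $3\sqrt{60}<24$. Define
\[
w_r=\frac{\gamma_r}{e^r},\qquad\lambda=\frac1{a!}\prod_{r\ge2}k_r!\,w_r^{k_r},\qquad\mu=\frac{|K_1||A|}{\Delta\,m!\,e^m}.
\]
By \eqref{count}, Lemma \ref{comm} and Proposition \ref{cost},
\begin{equation}\label{main}
\frac{|G|}\Phi\le\frac{\lambda\mu}{\binom Nm},\qquad\mu\le\frac{(d/e)^m}{[S_m:K_1]}.
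\end{equation}
Proposition \ref{cost} gives $w_5\le427$, $w_6\le2509$, $w_r<r!$ for $r\ge7$, and the following upper bounds.
\begin{equation}\label{w}
\begin{array}{c|cccccc}
d&3&4&5&6&7&\ge8\\ \hline
w_2&6&5.34&7.5&5.76&4.67&6.6\\
w_3&23.4&32&16.9&17.3&11.7&8.4\\
w_4&80.7&94.9&49.3&24.2&140&86.4
\end{array}
\end{equation}

\begin{lemma}\label{lam}
We have $\lambda<5.84$, and $\lambda<4$ if $a=2$ or $a\ge5$. If $a>0$, then $\lambda<1$ unless the blocks other than lines have type $(2^k)$ with $k\le4$, $(3)$, $(3,3)$, $(4)$, $(5)$, $(6)$, $(3,2)$ or $(4,2)$.
\end{lemma}

\begin{proof}
For the type $(r^k)$ with $k=1,2,\dots$, we get these upper bounds for $\lambda$:
\begin{gather*}
r=2:\ 3.75,\ 4.69,\ 3.52,\ 1.89,\ 0.79;\qquad r=3:\ 5.34,\ 2.85,\ 0.55;\\
r=4:\ 5.834,\ 0.98;\qquad r=5,6:\ 3.56,\ 0.11;\qquad r\ge7:\ \text{less than }1.
\end{gather*}
The ratio of consecutive terms decreases with $k$, so all later terms are below $1$. If a type is the union of two types with no block dimension in common, then $\lambda=\lambda_1\lambda_2/\binom a{a_1}$. By induction this is less than $1$ when the binomial is at least $35$. The other unions are $(3,2)$, $(4,2)$, $(5,2)$, $(6,2)$ and $(3,3,2)$. The first two have $\lambda\le2$ and the rest have $\lambda<1$.
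\end{proof}

\begin{lemma}\label{far}
If $K_1$ preserves a set of $p$ lines, with $p\ge4$, $p>m/2$ and $\ell=N-p\ge p-1$, then $|G|<\Phi$.
\end{lemma}

\begin{proof}
We have $\binom Np\ge\binom{2p-1}p>2(3/2)^{2p-1}$. With $q=m-p$, \eqref{main} gives
\[
\frac{|G|}\Phi\le\frac{\lambda(3/2)^m}{\binom Np\binom\ell q}<\frac\lambda{2\,(3/2)^{p-1-q}\binom\ell q}.
\]
If $a=0$, then $\lambda=1$ and the denominator is at least $2$. If $a>0$ it is at least $6$, since either $q=0$ or $\binom\ell q\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
By Lemma \ref{far}, $p\ge\ell+2$. By Lemma \ref{gram} we may assume that all $\xi_i$ equal one vector $\xi$. Then $v$ vanishes on $\{y=0,\ \sum x_i^d=0\}$, so the singularities are not isolated. Since $\C\xi$ is $G$-stable, $W'$ has an irreducible summand of dimension one. So $K_1$ fixes a line outside $\Omega$, and $|K_1|\le p!(q-1)!$.

If $\ell\ge4$, then $|G|<6\,p!(\ell-1)!\,d^N$. On the other hand, $(N-2)!/p!\ge7\cdot8\cdots(\ell+4)>9(\ell-1)!$. Hence $|G|<B$.

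If $\ell=3$, then $p\ge5$ and $|G|\le p!\,d^{p+1}\max\{2d^2,\gamma_2\}<6\,p!\,d^{p+1}(d^2-1)\le B$.

If $\ell\le2$, then $G$ acts diagonally on $W'$. So $G'$ fixes each $\varphi_i$. It is also transitive on $\Omega$, so the $\varphi_i$ are equal. For $\ell=1$ this makes $v$ a multiple of $\xi$ modulo $R$, and its singular set is a hypersurface, which is excluded.

For $\ell=2$, take diagonalizing coordinates $y,z$ with $\xi=\partial_y$. The weights are the $d\eps_i-\eps_y$ and some vectors $t\eps_y+(e-t)\eps_z$ with $-1\le t\le d$. The latter span a sublattice of $\Z^2$ whose index is $e$ times the greatest common divisor of the differences of the $t$. Hence $|G|\le p!\,d^pe(d+1)=B$. Equality requires that exactly $t=-1$ and $t=d$ occur. After rescaling, $v$ then defines $\mathcal C_{n,d}$.
\end{proof}

Suppose that $\F$ is not special and that $\Omega$ is a free big set. By Lemma \ref{big}, $g\le e$ or $p\le d$. Since $\binom mq\ge3^q$ and $(d/e)^d\le27/8$, we get respectively
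\begin{equation}\label{mu}
\mu\le\frac{(d/e)^{q+1}}{\binom mq}\le\frac32\cdot2^{-q}\qquad\text{or}\qquad\mu\le\frac{(d/e)^m}{\binom mq}\le\frac{27}8\cdot2^{-q}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P2}]
Here $|G|=\mu\Phi$. Case (1) of Lemma \ref{perm} is excluded by $|A|<d^N$, and case (3) by Lemma \ref{exc}. So there is a big set, and it is free. If $q\ge1$, then \eqref{mu} gives $\mu<1$ unless $q=1$ and $N-1\le d$. In that case $\mu\le(d/e)^N/N$. This is below $1$ for $d\ge4$, and below $\tau=3$ for $d=3$, where $N=4$.

Thus $p=N$, and Lemma \ref{big} gives $g\le e$ and $|G|\le\Phi$. Since $G$ is large, we have $\tau=1$, $K=S_N$, $g=e$ and $|A|=e^N$. A weight with a negative entry would give $(N-1)(e-1)\le d$. That forces $(N,d)=(4,3)$, where $\tau\ne1$. So a nonconstant weight is some $e\eps_i$. It follows that $\Lambda=e\Z^N$ and that all weights have this form.

Hence $v=\sum x_i^e\theta_i$ with $\theta_i$ diagonal linear fields. Modulo $R$, the field $\theta_i$ is an eigenvector of the stabilizer $S_{N-1}$ of $i$, so it is a multiple of $x_i\partial_i$. Rescaling gives $\F_{n,d}$.
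\end{proof}

\section{Non-monomial groups}

This section proves Proposition \ref{P3}. We first show that $m=0$ if $N\ge6$.

Suppose $m\ge1$ and $N\ge6$. We claim that $\mu\le27/8$. This follows from \eqref{main} if $m\le3$, and in cases (1) and (3) of Lemma \ref{perm}. For a free big set it follows from \eqref{mu}. A big set that is not free has $p\le4$, by \eqref{nonfree} and Lemma \ref{far}. Then \eqref{main} gives $\mu\le(3/2)^p2^{-q}$, which proves the claim unless $m=p=4$. In that last case $K\ne K_1$, so $a\ge4$, and $\lambda\mu<5.84\cdot(3/2)^4<\binom84$ shows that $G$ is not large.

By Lemma \ref{lam}, $\lambda\mu$ is now less than $6$ if $m=1$, less than $15$ if $m=2$ or $a=2$, and less than $20$ otherwise. So $\lambda\mu<\binom Nm$, a contradiction.

With Lemma \ref{lam}, this leaves the types treated below. Unless stated otherwise, the bounds for $|G|/\Phi$ come from \eqref{main} and \eqref{w}.

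\subsection{Types $(2,1,1)$, $(2,1,1,1)$, $(3,1,1)$, $(2,2,1)$, $(4,2)$}
The ratio $|G|/\Phi$ is at most
\[\frac{w_2(d/e)^2}{12},\quad\frac{w_2(d/e)^3}{20},\quad\frac{w_3(d/e)^2}{60},\quad\frac{w_2^2(d/e)}{60},\quad\frac{w_2w_4}{720}\]
respectively. These numbers are below $\tau$, except for the second at $d=3$ and the fourth at $d=5$.

In the first exception, Lemma \ref{det} gives $|G|\le6\max\{2\cdot26\cdot12,\ 80\sqrt{60}\}<3840=\Phi$. In the other, a block of dimension two that is not active lowers the bound by the factor $\sqrt{60}/24$, which suffices. If both are active, then $-1$ lies in $U_1$ and $U_2$. All weights are then even, hence nonnegative, and $|G|\le4^3\cdot24^2\cdot2<\Phi$.

\subsection{Type $(3,2)$}
Here $K=1$. For each $i$, one of $Y_i,Z_i$ is $H_i$, and the other is the kernel of the projection of $X$ to the other block. If $W_i$ is not active, this kernel is central in $H_i$, hence trivial. Then $|G|\le360(d^2-1)$. If both blocks are active, then $|G|\le e^2c_2c_3$. Both bounds are below $\Phi=120e^5$.

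\subsection{Types $(3,1)$ and $(4,1)$}
Write $H=H_1$, and let $y$ be the coordinate on the line. Then $|G|\le(d^2-1)|H|$, $|H|\le c_{N-1}$ and $\wt H'\subset U_1$. So $G$ can be large only for $(N,d)=(4,4)$ or $(5,7)$.

In the first case $129<|H|\le216$, so $H$ is the Klein group or the Hessian group. For the Klein group, the invariants of $G_{24}'$ give $v=(F(x)+\alpha y^4)\partial_y+\beta y^3R_1$, where $R_1$ is the radial field of $W_1$. Modulo $R$ this is a multiple of $\partial_y$, which is excluded.

For the Hessian group, $\wt H'$ contains $\boldsymbol\mu_3$ and has no invariant cubic, as in the proof of Proposition \ref{cost}. So $v=u(x)+\alpha y^4\partial_y+\beta y^3R_1$, where $u$ is a multiple of $u_4$ and $4\alpha+3\beta=0$. Finiteness gives $u\ne0$ and $\alpha\ne\beta$. Thus $\F$ is $\mathcal H_{3,4}$ and $|G|=9\cdot216$.

In the second case $|H|\ge19440$. Tensor and symplectic groups in dimension four have order at most $11520$, so $\wt H'=G_{32}'$. The same argument gives $\mathcal W_{4,7}$ and $|G|=36\cdot25920$.

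\subsection{Types $(4)$, $(5)$, $(6)$}
Now $\tau N!\,e^{N-1}\le|H|\le c_N$. The group $\wt H'$ fixes $v$, so its scalars lie in $\boldsymbol\mu_e$.

For $N=4$ this leaves $d\in\{4,7,8,9,10\}$, and $|H|\ge648$. We claim that $-1\in\wt H'$. This is clear in the symplectic and almost simple cases. In the tensor case $H\cap T_1$ is a nontrivial normal subgroup of $T_1$, so it contains a four-group, whose lifts anticommute. Hence $d=7$ or $9$. Then $|H|>11520$ and $\wt H'=G_{32}'$. This group has no invariant field of degree $9$, and $d=7$ gives $\mathcal W_{3,7}$.

For $N=5$ we get $d\le4$ and $|H|\ge1920$. A symplectic group would give $5\mid e$. The group $G_{33}'$ has no invariant field of degree $3$ or $4$.

For $N=6$ we get $6\le d\le7$ and $\wt H'=G_{34}'$. Its invariant fields of these degrees are multiples of $R$.

\subsection{Type $(3,3)$}
We have $|G|/\Phi\le w_3^2/360<\tau$ unless $d=4$. Then $\Phi=524880>15\cdot19\cdot216\cdot2$, so both blocks are active and $|A|\le9$. This forces $|K|=2$ and $|X|\ge29160>168^2$. Since $\delta(G_{27}')>4$, both $H_i$ are Hessian groups. As $X$ has index less than $2$ in $H_1\times H_2$, it is the whole product. So $U_i\supset\wt H_i'$, and as before $v=u_4\oplus u_4$. Thus $\F$ is $\mathcal H_{5,4}$ and $|G|=2\cdot648^2$.

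\subsection{Type $(2^k)$ with $k=2,3,4$}
Suppose that some block is not active. For $d=3$ the first inequality in \eqref{main} is then strict, while $\lambda\le\tau$. For $d\ge4$ such a block contributes $w_0=d\sqrt{60}/e^2$ in place of $w_2$, and we have $w_0^2<12$ and $w_0w_2<18.4$. If no block is active, then $|G|/\Phi\le k!\,w_0^k/(2k)!<1$. Otherwise $K$ is intransitive, and $|G|/\Phi\le(k-1)!\cdot18.4\cdot7.5^{k-2}/(2k)!<1$.

So all blocks are active. Then $-1\in G$, $d$ is odd, $|A|\le e^k$, and
\[\frac{|G|}\Phi\le\frac{k!}{(2k)!}\Big(\frac{c_2}e\Big)^k.\]
The right side equals $\tau$ for $d\in\{3,5,11\}$ and $k\in\{2,3\}$. It exceeds $\tau$ for $(k,d)=(2,13)$, $(2,15)$, $(2,17)$, $(3,13)$. Otherwise it is below $\tau$.

For $d=3,5,11$ all our bounds must be equalities, so $U_i$ contains $Q_8$, $\ov T$, $\ov I$ respectively. These groups have no nonconstant invariant of degree at most $d$. Hence $v$ is a direct sum of Hamiltonian fields of $H_i$-semi-invariant forms of degree $d+1$. Each such form is equivalent to $P_{d+1}$, so $\F$ is $\mathcal P_{n,d}$.

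In the four remaining cases, $|K||X|\ge(2k)!\,e^k$ forces $X=A_5^k$, and also $K=S_3$ if $k=3$. So $U_i\supset\ov I$ for all $i$. Below degree $19$, the invariants of $\ov I$ have degrees $0,12$ and its invariant fields have degrees $1,11,13$. Therefore $d=13$ and $v=\sum F_i\theta_i$, where the $\theta_i$ are linear combinations of the $R_j$. For $k=2$ this is a multiple of $R_1$ modulo $R$, which is excluded. For $k=3$ the lines $\C\theta_i$ are permuted by $S_3$. So, modulo $R$, the field $\theta_1$ is a multiple of $R_1$ or of $R_2-R_3$. Rescaling the blocks gives $\mathcal I^+$ or $\mathcal I^-$, and $|G|=6\cdot720^3$. \qed

\section{Foliations of degree two}\label{two}

This section proves Proposition \ref{P4}. The only scalar in $G$ is $1$, and no block of dimension two is active.

If all blocks have dimension at most two, then $G_0$ is solvable. Otherwise the last term of its derived series would contain a copy of $\ov I$ acting trivially or faithfully on each block. An element of order four in it has eigenvalues in $\{1,\pm i\}$, and Lemma \ref{delta}(2) contradicts $\delta(G)\le2$. For these types, then, $Y_i$ and $Z_i$ are commuting solvable subnormal subgroups. So $|Y_i||Z_i|\le16$ unless $\{Y_i,Z_i\}=\{S_4,1\}$, and we may take $c_2=\sqrt{24}$.

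As in \eqref{main},
\[
\frac{|G|}{(N+1)!}\le\frac{\lambda'\nu}{\binom{N+1}m},\qquad\lambda'=\frac{\prod_{r\ge2}k_r!\,(2c_r)^{k_r}}{(a+1)!},\qquad\nu=\frac{|K_1||A|}{2^{s-m}m!}<\frac{2^m}{[S_m:K_1]}.
\]
We claim that $\lambda'<2.69$, and that $\lambda'<1.64$ if $a\le3$. We also claim that, for $a>0$, we have $\lambda'<1$ unless the blocks other than lines have type $(r)$, $(2,2)$ or $(2,2,2)$.

For $(2^k)$ the values are at most $1.634$, $1.6$, $1.12$, $0.61,\dots$. For $(3)$, $(4)$ and $(r)$ with $r\ge5$ they are at most $1.59$, $2.684$ and $2$. For $(r^k)$ with $r\ge3$ and $k\ge2$ they are below $1$. In a mixed type we must use $c_2=\sqrt{60}$; then $(2)$ contributes at most $2.59$ and $(2^k)$ at most $4.44$. Joining parts of dimensions $a_1,a_2$ divides the product of their values by $(a_1+a_2+1)!/((a_1+1)!(a_2+1)!)$. This is $5$ for $(2,3)$, at least $7$ for $a_1=2$ and $a_2\ge4$, and at least $14$ in the other cases that occur. Adding the block dimensions in increasing order proves the claims.

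\step{A large stable set of lines.} Suppose that $\F$ is special, or that there is a big set with $p\ge5$ that is not free. By Lemma \ref{gram} or \eqref{nonfree}, $N+1\ge2p$. Using $\binom{2p}p\ge4^p/(p+1)$, we get
\[
\frac{|G|}{(N+1)!}\le\frac{\lambda'\,2^m}{\binom{2p}p\binom{q+a+1}q}\le\frac{\lambda'(p+1)}{2^{p-q}\binom{q+a+1}q}.
\]
The last denominator is at least $2p$ if $a=0$, and at least $4p$ if $a\ge2$. So the ratio is below $1$. We exclude these cases from now on. By Lemma \ref{big}, a free big set with $p\ge4$ then has $g=1$, and gives $\nu\le2^{q+1}/\binom mq\le2$.

\step{Types containing lines.} Let $a=0$. Lemmas \ref{perm} and \ref{exc} and the last remark give $\nu<N+1$. Here a big set with $p=3$ causes no trouble, since it gives $N\le5$ and index at least $2^N/(N+1)$.

Let $a>0$. If $1\le m\le5$, use $1.64\cdot2^m<\binom{m+3}3$ for $a\le3$, and $2.69\cdot2^m<\binom{m+5}5$ for $a\ge4$. If $m\ge6$, then $\nu<2m$ by Lemma \ref{perm}; a big set with $p=4$ gives $m\le7$ and index at least $15$. We conclude from $2.69\cdot2m<\binom{m+3}3$.

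\step{Types $(2,2,2)$ and $(2,2)$.} In the first, $|G|\le7\cdot24^{3/2}\cdot6<7!$. In the second, $|G|\ge120$ requires $|X|\ge20$. Then $X\cong S_4$ acts faithfully on both blocks. The commutator of lifts of two distinct involutions of its normal four-group is the scalar $-1$, a contradiction.

\step{One block.} Suppose that $|G|=|H|\ge(N+1)!$. The group is not symplectic, as $G$ has no scalars. The proof of Proposition \ref{cost} excludes tensor groups for $N=6,8,9,12$. For a tensor group with $N=4$, the absence of $-1$ gives $H\cap T_1=H\cap T_2=1$. Then $H$ has a normal subgroup $A_5$ of index two, and it is almost simple.

By Table \ref{as} and Collins' theorem, $|H|=(N+1)!$ and $G$ contains $A_{N+1}$ in its standard representation. By triple transitivity, this representation has only one invariant trilinear form up to a constant. So $\F$ is $\mathcal S_n$. \qed

\section{Foliations of higher dimension}\label{high}

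\begin{proof}[Proof of Theorem \ref{D}]
The foliation is given by a section of $\bigwedge^pT\PP^n(k)$. By the Euler sequence, the space of such sections is a direct summand of the $\gl(W)$-module $S^{k+p}W^*\otimes\bigwedge^pW$. The stabilizer $G$ of the section has order $k|\aut(\F)|$. Define blocks, weights, $A$ and $K$ as before.

A weight has sum $k$ and squared length at most $(k+p)^2+p^2\le(k+n)^2$. So $|A|\le(k+n)^s$. Since $J(r)\le30^{r-1}r!$, we obtain
\[|G|\le N!\,30^{N-s}(k+n)^s.\]
Our hypothesis gives $k+n>60$ and $(k+n)^N<2k^N$. Hence $|G|<N!\,k^N$ unless $s=N$ and $K=S_N$.

In that case $|A|\le g^{N-1}k$, as in Lemma \ref{big}. Take a nonconstant weight. Its negative entries equal $-1$, and there are at most $p\le N-2$ of them. If there is one, then $2(g-1)\le k+p$, so $g<k$. Otherwise $g\le k$, with equality only for a weight $k\eps_i$. This proves the bound.

If equality holds, then $\Lambda=k\Z^N$ and the section is $\sum x_i^k\theta_i$. Here $\theta_i\in\bigwedge^p\mathfrak t$, and $\mathfrak t$ is the space of diagonal linear fields modulo $R$. Each $\theta_i$ is an eigenvector of the stabilizer $S_n$ of $i$. If $V$ is the standard representation of $S_n$, then $\bigwedge^p\mathfrak t=\bigwedge^pV\oplus\bigwedge^{p-1}V$, and both summands are irreducible. So $p=1$ or $p=n-1$, and in each case the foliation is unique up to rescaling.

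It remains to see that the two foliations in the statement attain the bound. The Fermat foliation was treated in Section \ref{ex}. The other one is defined by the form
\[\Big(\prod_jx_j\Big)\sum_i\Big(Nx_i^k-\sum_jx_j^k\Big)\frac{dx_i}{x_i}.\]
Its coefficients have no common factor, so the canonical bundle is $\mathcal O(k)$. The foliation is preserved by $\boldsymbol\mu_k\wr S_N$. The points where all $x_i^k$ are equal are isolated singularities and contain a frame, so the automorphism group is finite.
\end{proof}

\end{document}
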